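\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vep}{\varepsilon}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\ab}{\overline{\alpha}}
\newcommand{\as}{\alpha_{\star}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Optimal regularity for oblique transmission problems]{Optimal gradient regularity for fully nonlinear oblique transmission problems}
\author{Claude}
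\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove piecewise $C^{1,\alpha}$ regularity for all viscosity solutions of fully nonlinear oblique transmission problems with variable coefficients and $C^{1,\alpha}$ interfaces. The transmission condition may degenerate on either side. Such regularity was known for flat interfaces and a restricted class of solutions. We also study the optimal exponent in terms of the obliqueness $m$. It is always comparable to $1/(1+m)$. When the bulk operators are Laplacians, it equals $\frac2\pi\arctan\frac1m$ in every dimension, and for $m>0$ it is attained even with variable coefficients and curved interfaces. For uniformly oblique conditions in the plane, we find its exact asymptotics as $m\to\infty$ for every ellipticity ratio.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a transmission problem, two elliptic equations hold in adjacent phases and are coupled by a first order condition on the interface between them. The condition is called oblique when it involves tangential as well as normal derivatives.

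\medskip

Erneta~\cite{E1,E2} recently built a viscosity theory for fully nonlinear problems of this type. His main regularity theorem~\cite[Theorem~1.5]{E2} gives piecewise $C^{1,\alpha}$ estimates for variable coefficients. It concerns flat interfaces, an unspecified small exponent, and the a priori smaller class of \emph{viscosity*} solutions. The case of ordinary viscosity solutions and the value of the optimal exponent are left open there.

\medskip

Here we prove the theorem for all viscosity solutions, for curved interfaces, and under a weaker obliqueness assumption. We then show that the transmission condition does limit the exponent, and we measure this effect sharply.

\subsection{Main results}

Let $n\ge2$. Given $\psi\in C^1(\R^{n-1})$, the phases and the interface are
\[
\Omega^\pm=B_1\cap\{\pm(x_n-\psi(x'))>0\},\qquad \Gamma=B_1\cap\{x_n=\psi(x')\}.
\]
Let $\nu$ be the unit normal pointing into $\Omega^+$, and let $u^\pm$ be the restrictions of $u$ to $\Omega^\pm\cup\Gamma$. On $\Gamma$ we write $\D u=(\nabla u^+,\nabla u^-)\in\R^{2n}$ and $\partial_\pm u=\pm\nabla u^\pm\cdot\nu$. We study continuous solutions of
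\begin{equation}\label{eq:main}
\begin{cases}
F^\pm(D^2u,x)=f(x)&\text{in }\Omega^\pm,\\
G(\D u,x)=g(x)&\text{on }\Gamma.
\end{cases}
\end{equation}
The functions $F^\pm$ and $f$ are continuous for $x$ in the open phases. All bulk operators satisfy
\begin{equation}\label{eq:ell}
F(0,x)=0,\qquad \M^-(N)\le F(M+N,x)-F(M,x)\le\M^+(N),
\end{equation}
where $\M^\pm$ are the Pucci operators with constants $1$ and $\kappa\ge1$. For $\kappa=1$, $F$ is the Laplacian.

\medskip

We use two classes of constant-coefficient transmission operators, written for $\nu=e_n$.
\begin{itemize}
\item For $m\ge0$ and $L\ge2(1+m)$, the class $\G(m,L)$ consists of the $L$-Lipschitz functions $G$ on $\R^{2n}$ such that $G(0)=0$ and
\begin{equation}\label{eq:obl}
G(\xi^++\tau+s^+e_n,\ \xi^-+\tau-s^-e_n)-G(\xi^+,\xi^-)\ge\min\{s^+,s^-\}-m|\tau|
\end{equation}
whenever $\tau\perp e_n$ and the right-hand side is nonnegative.
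\item The class $\E(\lambda,\Lambda,\mu)$ is that of~\cite{E2}. Let $\T^\pm(\eta)$ be the maximum and minimum of $\gamma^+\cdot\eta^+-\gamma^-\cdot\eta^-$ over $\lambda\le\gamma_n^\pm\le\Lambda$ and $|\gamma'^\pm|\le\mu$. The class consists of the functions $\lambda^{-1}\widehat G(\xi^+,\theta\xi^-)$, where $0\le\theta\le1$, $\widehat G(0)=0$, and $\T^-(\eta)\le\widehat G(\xi+\eta)-\widehat G(\xi)\le\T^+(\eta)$. For this class we set $m=\mu/\lambda$.
\end{itemize}
In the second class, if $s^\pm\ge0$, the left-hand side of~\eqref{eq:obl} is at least
\begin{equation}\label{eq:oblE}
s^++\theta s^--(1+\theta)m|\tau|.
\end{equation}
Hence $\E(\lambda,\Lambda,\mu)\subset\G(m,L)$ for large $L$. The first class also contains conditions such as $\max\{\partial_+u,\partial_-u\}=H(\nabla'u)$, which are not strictly monotone in either normal derivative.

\medskip

From now on $\G$ is either of the two classes. With $T=\{x_n=0\}$, the model problem is
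\begin{equation}\label{eq:flat}
F^\pm(D^2u)=0\ \text{ in }B_1^\pm,\qquad G(\D u)=0\ \text{ on }T\cap B_1,\qquad G\in\G.
\end{equation}
The \emph{optimal exponent} $\ab=\ab(n,\kappa,\G)$ is the supremum of the $\gamma\in(0,1)$ for which
\[
\|u^\pm\|_{C^{1,\gamma}(\overline B{}^\pm_{1/2})}\le C\|u\|_{L^\infty(B_1)}
\]
holds with one constant $C$ for all viscosity solutions of all problems~\eqref{eq:flat}.

\medskip

For~\eqref{eq:main}, we assume that each $G(\cdot,x)-G(0,x)$ belongs to $\G$ after a rotation taking $\nu(x)$ to $e_n$. We say that $(H_\alpha)$ holds, with constants $L_0$ and $K\ge1$, if
\begin{gather*}
\|\nabla\psi\|_{C^\alpha}\le L_0,\qquad |G(\xi,x)-G(\xi,z)|\le L_0|x-z|^\alpha(1+|\xi|),\\
\|u\|_{L^\infty(B_1)}+\|G(0,\cdot)\|_{L^\infty(\Gamma)}+\|g\|_{C^\alpha(\Gamma)}+\sup_{x,r}r^{-\alpha}\|f\|_{L^n(B_r(x)\cap B_1)}\le K.
\end{gather*}

\begin{thm}[Piecewise $C^{1,\alpha}$ regularity of all viscosity solutions]\label{thm:main}
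Let $0<\alpha<\ab$. There is $\delta=\delta(n,\kappa,\G,\alpha)>0$ with the following property. Let $0<r_F\le1/4$, and suppose that for all $x_0\in B_{3/4}$ and $r\le r_F$ there are constant-coefficient operators $\overline F{}^\pm$ with
\begin{equation}\label{eq:osc}
r^{-n}\int_{B_r(x_0)\cap\Omega^\pm}\sup_M\frac{|F^\pm(M,x)-\overline F{}^\pm(M)|}{1+\|M\|}\,dx\le\delta.
\end{equation}
If $u$ is a viscosity solution of~\eqref{eq:main} and $(H_\alpha)$ holds, then
\[
\|u^\pm\|_{C^{1,\alpha}(\overline{\Omega^\pm}\cap B_{1/2})}\le CK,\qquad C=C(n,\kappa,\G,\alpha,L_0,r_F),
\]
and the transmission condition holds pointwise on $\Gamma\cap B_{1/2}$.
\end{thm}

\begin{rem}
The operators of~\cite{E2}, divided by $\lambda$, satisfy~\eqref{eq:ell} with $\kappa=\Lambda/\lambda$. Thus the case $\psi=0$ removes the viscosity* hypothesis from~\cite[Theorem~1.5]{E2}, together with the H\"older continuity of $F^\pm$ and $f$. In fact, the two notions of solution coincide (Corollary~\ref{cor:star}).
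\end{rem}

The remaining results identify the range of Theorem~\ref{thm:main}. Set
\[
\as=\frac2\pi\arctan\frac1m,\qquad\text{with }\as=1\text{ if }m=0.
\]

\begin{thm}[Size of the optimal exponent]\label{thm:size}
There is $c>0$, depending only on $n$ and $\kappa$, such that
\[
\frac{c}{1+m}\le\ab\le\frac2\pi\arctan\frac1{m\sqrt\kappa}.
\]
If $\kappa=1$, then $\ab=\as$. Moreover, $\ab\to\as$ as $\kappa\downarrow1$.
\end{thm}

In particular, $\ab$ can be smaller than the interior exponent, a possibility raised in~\cite[Remark~1.4]{E2}. For $\kappa=1$ we also settle the endpoint.

\begin{thm}[Optimal regularity for the Laplacian]\label{thm:end}
Let $\kappa=1$, let $u$ be a viscosity solution of~\eqref{eq:main}, and assume $(H_\beta)$ for some $0<\beta<1$ with $\beta\ne\as$. Then
\[
\|u^\pm\|_{C^{1,\min\{\beta,\as\}}(\overline{\Omega^\pm}\cap B_{1/2})}\le CK,\qquad C=C(n,\G,\beta,L_0).
\]
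In every dimension, this exponent cannot be increased, and the conclusion fails for $\beta=\as<1$.
\end{thm}

In the plane, we find the exact leading term of $\ab$ for every ellipticity ratio.

\begin{thm}[Exact asymptotics in the plane]\label{thm:plane}
Let $n=2$, $\G=\E(\lambda,\Lambda,\mu)$, and $b=\frac{\kappa-1}{\kappa+1}$. Then, uniformly in $\Lambda/\lambda$,
\[
\lim_{m\to\infty}m\,\ab=\frac1J,\qquad\text{where}\quad J=\frac{\frac\pi2+\arcsin b+b\sqrt{1-b^2}}{1-b^2}.
\]
\end{thm}

\begin{rem}
We do not determine the exact value of $\ab$ when $\kappa>1$ and $m$ is finite. A further question in~\cite{E2} is whether convex transmission problems have piecewise $C^{1,1}$ solutions. For the extremal operators considered there, the answer is negative whenever $\mu>0$ (Remark~\ref{rem:convex}).
\end{rem}

Three arguments drive the proofs. A contact lemma produces test functions on the interface using only the Pucci inequalities, so no auxiliary transmission problem has to be solved. Next, since $u^+$ and $u^-$ share a trace, a tangential derivative cannot be near its supremum in one phase and near its infimum in the other. This replaces strict monotonicity on a fixed side. Finally, for the Laplacian, a two-point maximum principle passes a $C^{\as}$ bound to smaller scales with no multiplicative loss.

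\subsection{References and state of the art}

Viscosity solutions of transmission problems with linear Neumann conditions were studied by De Silva, Ferrari and Salsa~\cite{DFS} for flat interfaces, and by Soria-Carro and Stinga~\cite{SS} for curved ones. The latter work also compares $C^1$ and $C^2$ test functions in the flat Neumann case. Hayashi and Takimoto~\cite{HT} obtain second derivative estimates for Neumann problems with two nearby quasiconcave operators. Nonlinear oblique conditions were introduced in~\cite{E1}, and an extension of~\cite{E2} to curved interfaces by flattening is announced in~\cite{E2}.

\medskip

For $\kappa=1$, even solutions of~\eqref{eq:flat} are related to the Hamilton--Jacobi equation with critical fractional diffusion, for which Silvestre~\cite{S} proved $C^{1,\alpha}$ regularity with a small exponent. An exponent involving the arctangent of a constant drift appears in the obstacle problem of Fern\'andez-Real and Ros-Oton~\cite{FR}.

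\medskip

We borrow several techniques. The replacement argument in Lemma~\ref{lem:diff} adapts those of~\cite{DFS,SS,E1}. The passage from tangential derivatives to the Dirichlet problem follows~\cite{DFS,E2}, and the iteration in Section~\ref{sec:pert} follows Caffarelli~\cite{C}. We use Lieberman's regularized distance~\cite{L}. The two-point method goes back to Ishii and Lions~\cite{IL} and, for critical drifts, to Kiselev, Nazarov and Volberg~\cite{KNV}.

\subsection{Notation}

We write $x=(x',x_n)$, $\nabla'$ for the gradient in $x'$, and $B_r'$ for balls in $\R^{n-1}$. We set $Q_r=B_r'\times(-r,r)$, and $B_r^\pm$, $Q_r^\pm$ denote the parts where $\pm x_n>0$. A \emph{piecewise linear} function is $\ell=c+p\cdot x+s|x_n|$, so that $\D\ell=(p+se_n,p-se_n)$. The class $S$ consists of the continuous functions with $\M^-(D^2w)\le0\le\M^+(D^2w)$ in the viscosity sense.

\subsection{Outline}

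Section~\ref{sec:frame} contains the contact lemma. Section~\ref{sec:const} treats the model problem, and Section~\ref{sec:pert} proves Theorem~\ref{thm:main}. Theorems~\ref{thm:size} and~\ref{thm:end} are proved in Section~\ref{sec:lap}, and Theorem~\ref{thm:plane} in Section~\ref{sec:plane}.

\section{Framework and the contact lemma}\label{sec:frame}

A \emph{test function} is $\varphi=P+s\dist(\cdot,\Gamma)$, with $P$ a quadratic polynomial and $s\in\R$. On $\Gamma$ we have $\D\varphi=(\nabla P+s\nu,\nabla P-s\nu)$.

\begin{defn}[Viscosity solution]
A bounded upper semicontinuous function $u$ is a \emph{subsolution} of~\eqref{eq:main} if it is a viscosity subsolution in $\Omega^\pm$, and $G(\D\varphi(x),x)\ge g(x)$ whenever a test function $\varphi$ touches $u$ locally from above at $x\in\Gamma$. Supersolutions are defined symmetrically. A \emph{solution} is both.
\end{defn}

For flat $\Gamma$ our test functions are piecewise quadratic, so the viscosity solutions of~\cite{E2} are solutions in this sense. By~\eqref{eq:obl}, a piecewise $C^1$ function that satisfies the transmission condition pointwise also satisfies it in the viscosity sense.

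\medskip

We use freely the ABP estimate, the Harnack inequality, Hopf's lemma, the interior and boundary H\"older estimates, and the interior $C^{1,\gamma}$ estimate; see~\cite{CC}. We also need the following facts about a constant-coefficient operator $F$.
\begin{itemize}
\item[(A)] If $F(D^2u)\ge0\ge F(D^2v)$, then $\M^+(D^2(u-v))\ge0$. The Dirichlet problem for $F(D^2z)=0$ in a half-ball is solvable for continuous data. See~\cite[Theorem~5.3]{CC} and~\cite{CIL}.
\item[(B)] There is $\alpha_1(n,\kappa)>0$ such that the following holds for $0<\gamma\le\alpha_1$. Let $w\in C(\overline B{}_1^+)$ belong to $S$ in $B_1^+$. If $w|_T$ is pointwise $C^{1,\gamma}$ at $0$, then so is $w$. If $F(D^2w)=0$ and $w|_T\in C^{1,\gamma}$, then $w\in C^{1,\gamma}(\overline B{}_{1/2}^+)$. In both cases the norm is controlled by $\|w\|_{L^\infty}$ and the norm of the trace. See~\cite{MW,SiSi} and~\cite[Proposition~2.2]{MS}.
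\end{itemize}

Fix $0<\alpha<1$. We call $\Gamma$ \emph{$\vep$-flat} if it is the graph of a function $\psi$ with $\psi(0)=0$ and $\|\nabla\psi\|_{C^\alpha(B_3')}\le\vep$.

\begin{lem}[Contact on the interface]\label{lem:contact}
For $0<\eta<1$ there is $\delta_1=\delta_1(n,\kappa,\alpha,\eta)>0$ with the following property. Let $\ell=p\cdot x+s|x_n|$, and let $\Gamma$ be $\frac{\delta_1}{1+|s|}$-flat. Let $u$ be bounded and upper semicontinuous in $\overline B_1$, with $\M^+(D^2u)\ge-h$ in $B_1\setminus\Gamma$, where $0\le h\in C(B_1\setminus\Gamma)$ and $\|h\|_{L^n}\le\delta_1$. Suppose that
\[
u\le\ell+\delta_1\ \text{ in }\overline B_1,\qquad u(z)\ge\ell(z)-\delta_1\ \text{ for some }z\in B_{\delta_1}.
\]
Then a test function $\varphi$ touches $u$ from above at some $x_1\in\Gamma$, with $|\D\varphi(x_1)-\D\ell|\le\eta$.
\end{lem}

\begin{proof}
Let $\vep=\delta_1/(1+|s|)$. With a mollifier $\varrho$ supported in $B_1'$, set
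\[
\Psi(x',t)=\int\psi(x'+tz')\varrho(z')\,dz'\qquad\text{for }|x'|\le1,\ |t|<2.
\]
Then $|\Psi|+|\nabla\Psi|\le C\vep$ and $|D^2\Psi|\le C\vep|t|^{\alpha-1}$. The equation $x_n=d+\Psi(x',d)$ therefore defines a function $d\in C^1(\overline B_1)$, smooth off $\Gamma$ and vanishing on it, with
\[
|d-x_n|+|\nabla d-e_n|\le C\vep,\qquad |D^2d|\le C\vep|d|^{\alpha-1}.
\]
Let $\sigma=\eta/8$, $\tau=\sigma\alpha/(32n\kappa)$, and
\[
\phi=p\cdot x+(s+2\sigma)|d|-\sigma|d|^{1+\alpha}+\tau|x|^2.
\]
For small $\delta_1$ we have $|d|<2$ and $|\nabla d|\ge1/2$, so off $\Gamma$
\[
\M^+(D^2\phi)\le\Big(C\delta_1-\frac{\sigma\alpha}4\Big)|d|^{\alpha-1}+2n\kappa\tau\le0.
\]
Thus $w=u-\phi$ satisfies $\M^+(D^2w)\ge-h$ off $\Gamma$. Also, $w\le C\delta_1-\tau|x|^2$ and $w(z)\ge-C\delta_1$.

\medskip

Let $E$ be the compact set of points where $w-q\cdot x$ attains its maximum over $\overline B_1$ for some $|q|\le\tau/4$. The last two inequalities give $E\subset B_{1/2}$. We claim that $E$ meets $\Gamma$.

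If not, the usual proof of the ABP estimate applies (cf.~\cite[Appendix~A]{CCKS}). Indeed, let $w_j\downarrow w$ be sup-convolutions. Their contact sets $E_j$ accumulate only on $E$, so they eventually lie in a fixed compact subset of $B_1\setminus\Gamma$. Almost everywhere on $E_j$ we have $D^2w_j\le0$ and $\M^+(D^2w_j)\ge-h-o(1)$. By the area formula,
\[
|B_{\tau/4}|\le\int_{E_j}|\det D^2w_j|\le\int_{B_1}(h+o(1))^n,
\]
which is false for small $\delta_1$.

\medskip

Take $x_1\in E\cap\Gamma$, with slope $q$. As $x\to x_1$ we have $|d|=(|\nabla d(x_1)|+o(1))\dist(x,\Gamma)$. Hence, up to an additive constant,
\[
\varphi=(p+q)\cdot x+\tau|x|^2+\big((s+2\sigma)|\nabla d(x_1)|+\sigma\big)\dist(x,\Gamma)
\]
touches $u$ from above at $x_1$. Finally, $|\nabla\varphi^\pm(x_1)-(p\pm se_n)|\le2\tau+3\sigma+C\delta_1\le5\sigma$.
\end{proof}

\begin{cor}[Viscosity equals viscosity*]\label{cor:star}
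Let $\Gamma$ be $C^{1,\alpha}$, let $f\in L^n$, and let $G$ and $g$ be continuous. Let $u$ be a subsolution of~\eqref{eq:main}, and choose coordinates with $0\in\Gamma$ and $\nu(0)=e_n$. If $\ell$ is piecewise linear, $u(0)=\ell(0)$, and $u\le\ell+o(|x|)$, then $G(\D\ell,0)\ge g(0)$. The symmetric statement holds for supersolutions.
\end{cor}

\begin{proof}
For small $r$, apply Lemma~\ref{lem:contact} to $(u(rx)-u(0))/r$ with $h=r|f(r\,\cdot)|$. Use the definition of subsolution at the contact point, then let $r\to0$ and $\eta\to0$.
\end{proof}

In particular, all piecewise $C^1$ functions may be used as test functions on $\Gamma$, which is the definition of viscosity* solution in~\cite{E2}. Also, piecewise $C^1$ solutions satisfy the transmission condition pointwise.

\section{Constant-coefficient problems}\label{sec:const}

In this section we prove the lower bound in Theorem~\ref{thm:size}. For a bounded upper semicontinuous $w$, we write $w\in\underline S_m$ if $\M^+(D^2w)\ge0$ off $T$ and
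\begin{equation}\label{eq:lin}
\max\{\partial_+\varphi,\partial_-\varphi\}+m|\nabla'\varphi|\ge0
\end{equation}
at every point of $T$ where a piecewise $C^2$ function $\varphi$ touches $w$ from above. We set $\overline S_m=-\underline S_m$.

\begin{lem}[Differences]\label{lem:diff}
Let $u$ be a subsolution and $v$ a supersolution of~\eqref{eq:flat}, both continuous off $T$. Then $u-v\in\underline S_m$.
\end{lem}

\begin{proof}
Off $T$ this is (A). Suppose that $\varphi$ touches $u-v$ from above at $x_0\in T$ and~\eqref{eq:lin} fails there. Add $|x'-x_0'|^2+\sigma|x_n|-Nx_n^2$ to $\varphi$, with $\sigma$ small and $N$ large. Then, near $x_0$, the contact is strict, $\M^+(D^2\varphi)<0$, and~\eqref{eq:lin} still fails.

Let $u^\vep$ and $v_\vep$ be the sup- and inf-convolutions in the variable $x'$ only. By translation invariance they are a subsolution and a supersolution near $x_0$. For small $\vep$, the function $u^\vep-v_\vep-\varphi$ has a local maximum $c$ at a point $x_1$ close to $x_0$, and $x_1\in T$ by (A).

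On a small closed ball centered at $x_1$, the upper semicontinuous function $u^\vep$ lies below the lower semicontinuous function $v_\vep+\varphi+c$. By Hahn's insertion theorem there is a continuous function between them. Let $z$ solve $F^\pm(D^2z)=0$ in the two half-balls, with this function as boundary datum. Since $v_\vep+\varphi+c$ is a supersolution of the bulk equations,
\[
u^\vep\le z\le v_\vep+\varphi+c,\qquad\text{with equality at }x_1.
\]
On $T$ the left side is semiconvex and the right side is semiconcave, so $z|_T$ is pointwise $C^{1,1}$ at $x_1$. By (B), $z=\ell+o(|x-x_1|)$ for a piecewise linear $\ell$. Corollary~\ref{cor:star}, applied to $u^\vep$ and to $v_\vep$, gives
\[
G(\D\ell)\ge0\ge G(\D\ell-\D\varphi(x_1)).
\]
This contradicts~\eqref{eq:obl} with $s^\pm=-\partial_\pm\varphi(x_1)$ and $\tau=-\nabla'\varphi(x_1)$.
\end{proof}

\begin{lem}[Growth]\label{lem:growth}
There are $r_0,c\in(0,1)$, depending only on $n$ and $\kappa$, with the following property. If $w\in\overline S_m$ is nonnegative in $Q_2$ and $w\ge1$ on $\overline{B_1'}\times\{\pm1\}$, then $w\ge c/(1+m)$ in $Q_{r_0}$.
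\end{lem}

\begin{proof}
Hopf's lemma in each phase gives $w\ge c_0|x_n|$ in $\overline Q_{1/2}$, with $c_0=c_0(n,\kappa)$. The function $\phi=\frac14-|x'|^2-n\kappa(|x_n|-x_n^2)$ is nonpositive on $\partial Q_{1/2}$, and $\M^-(D^2\phi)>0$ off $T$. Let $\vep=c_0/(2n\kappa+2m)$ and $\varphi=c_0|x_n|+\vep\phi$. On $T\cap Q_{1/2}$,
\[
\partial_\pm\varphi-m|\nabla'\varphi|\ge c_0-\vep(n\kappa+m)>0.
\]
Thus $w-\varphi$ has no interior minimum, and $w\ge\varphi$ in $Q_{1/2}$. Choose $r_0$ so that $\phi\ge1/8$ in $Q_{r_0}$.
\end{proof}

\begin{lem}[Tangential Lipschitz estimate]\label{lem:lip}
Let $\overline u$ and $\underline u$ be a subsolution and a supersolution of~\eqref{eq:flat}, with values in $[-1,1]$, that coincide off $T$. Then
\[
\overline u(x+h)-\underline u(x)\le C(n,\kappa,m)|h|\qquad\text{for }x\in B_{3/4},\ h\in T,\ |h|\le1/16.
\]
\end{lem}

\begin{proof}
The function $w=\overline u(\cdot+h)-\underline u$ belongs to $\underline S_m$, and interior estimates give $w\le C|h|/|x_n|$ in $B_{7/8}\setminus T$. Let $M(t)=\sup_{B_t}\max\{w,0\}$. Given $3/4\le s<t\le7/8$, apply Lemma~\ref{lem:growth} to $M(t)-w$, at scale $(t-s)/4$, around each point of $T\cap B_s$. Together with the interior bound, this yields
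\[
M(s)\le\Big(1-\frac c{1+m}\Big)M(t)+\frac{C|h|}{t-s}.
\]
Iterate along $t_j=\frac78-\frac18a^j$, where $1-\frac c{1+m}<a<1$. Since $M$ is bounded, $M(3/4)\le C|h|$.
\end{proof}

\begin{lem}\label{lem:size}
Let $u\in C(\overline Q_r)$ belong to $S$ off $T$, be $1$-Lipschitz in $x'$, and vanish at $0$. Set $\widetilde u=u-u(\pm re_n)|x_n|/r$ in $\overline Q{}_r^\pm$. Then $|\widetilde u|\le C(n,\kappa)r$. For fixed $r$, these functions $\widetilde u$ are locally equicontinuous in $Q_r$.
\end{lem}

\begin{proof}
Consider $\pm\widetilde u-|x'|^2/r-n\kappa x_n(r-x_n)/r$ in $\overline Q{}_r^+$. Its maximum is not interior, because $\widetilde u\in S$. It is not on $\{|x'|=r\}$, by the Lipschitz bound. So it lies on $\{x_n=0\}$ or $\{x_n=r\}$, where $|\widetilde u|\le r$. The lower half is the same. Equicontinuity follows from the boundary H\"older estimate in each phase, since the trace is Lipschitz.
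\end{proof}

\begin{prop}\label{prop:lower}
We have $\ab\ge c(n,\kappa)/(1+m)$.
\end{prop}

\begin{proof}
Let $u$ solve the model problem near $\overline Q_4$, and set $\omega(r)=\max_{i<n}\osc_{Q_r\setminus T}u_{x_i}$. This is finite by Lemma~\ref{lem:lip}. We show that
\begin{equation}\label{eq:decay}
\omega(r_0)\le\Big(1-\frac{c(n,\kappa)}{1+m}\Big)\omega(4).
\end{equation}
Subtracting an affine function and dividing by $\omega(4)$, we may assume that $u(0)=0$ and $0\le u_{x_i}\le1$ in $Q_4$ for all $i<n$. Tangential difference quotients lie in $\underline S_m\cap\overline S_m$ by Lemma~\ref{lem:diff}, and this is unaffected by the normalization.

\medskip

Fix $i<n$. We claim that one of the functions $v=u_{x_i}$ and $v=1-u_{x_i}$ satisfies $v\ge c_1(n,\kappa)>0$ at \emph{both} points $\pm e_n$. Otherwise, up to a reflection, there are normalized solutions $u_k$, possibly of different problems, with $\partial_iu_k(e_n)\to0$ and $\partial_iu_k(-e_n)\to1$. By the Harnack inequality, $u_k(x+e_i)-u_k(x)$ tends to $0$ in $Q_1^+$ and to $1$ in $Q_1^-$. But these functions are equicontinuous in $Q_1$, by Lemma~\ref{lem:size} applied to $u_k/n$. This proves the claim.

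By the Harnack inequality, $v\ge c_2(n,\kappa)>0$ on $\overline{B_2'}\times\{\pm1\}$. Apply Lemma~\ref{lem:growth} to the difference quotients approximating $v$, and let the step tend to zero. This gives~\eqref{eq:decay}.

\medskip

Now let $u$ solve~\eqref{eq:flat}. Lemma~\ref{lem:lip} and the iteration of~\eqref{eq:decay} at points of $T$ bound $u|_T$ in $C^{1,\gamma}(T\cap B_{5/8})$, with $\gamma=c/(1+m)\le\alpha_1$. We conclude by (B).
\end{proof}

\section{Perturbation theory}\label{sec:pert}

The class $\G$ is compact under locally uniform convergence. It is also invariant under the maps $G\mapsto t^{-1}(G(\xi+t\,\cdot)-G(\xi))$, $t>0$. We use both facts below.

\begin{lem}[Improvement of approximation]\label{lem:step}
Let $0<\alpha<\ab$. There are $\rho,\delta\in(0,1/2)$, depending only on $n,\kappa,\G,\alpha$, with the following property. Let $u$ solve~\eqref{eq:main} with $g=0$, $0\in\Gamma$, and $G(\cdot,0)-G(0,0)\in\G$. Let $\ell=c+p\cdot x+s|x_n|$ satisfy $G(\D\ell,0)=0$ and $|u-\ell|\le1$ in $B_1$. Assume that:
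\begin{itemize}
\item[(i)] $\Gamma$ is $\frac\delta{1+|s|}$-flat and $\|f\|_{L^n(B_1)}\le\delta$;
\item[(ii)] \eqref{eq:osc} holds for the ball $B_1$;
\item[(iii)] $|G(\D\ell+\xi,x)-G(\D\ell+\xi,0)|\le\delta(1+|\xi|)$ for all $\xi$ and all $x\in\Gamma$.
\end{itemize}
Then there is a piecewise linear $\ell'$ with $G(\D\ell',0)=0$ and $|u-\ell'|\le\rho^{1+\alpha}$ in $B_\rho$. The same holds, with affine $\ell$ and $\ell'$, for a single equation without interface.
\end{lem}

\begin{proof}
Since $\alpha<\ab$, we can fix $\rho$ so that every solution of~\eqref{eq:flat} bounded by $1$ is within $\frac12\rho^{1+\alpha}$, in $B_\rho$, of its piecewise linear Taylor function at $0$.

Suppose that the lemma fails for $\delta=1/k$, with data indexed by $k$. Let $v_k=u_k-\ell_k$. Along a subsequence, $\overline F{}_k^\pm\to F_\infty^\pm$ and $G_k(\D\ell_k+\cdot,0)\to G_\infty\in\G$. By interior estimates we may assume that $v_k\to v$ locally uniformly in $B_1\setminus T$.

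\medskip

First, $F_\infty^\pm(D^2v)=0$ in $B_1^\pm$. Indeed, suppose that a quadratic $P$ touches $v$ strictly from above in $B_1^+$, with $F^+_\infty(D^2P)<0$. Then
\[
\M^+(D^2(v_k-P))\ge-|f_k|-\max\{F_k^+(D^2P,\cdot),0\}.
\]
The right-hand side tends to $0$ in $L^n$ near the contact point, so the ABP estimate contradicts the strict contact. The other cases are the same.

\medskip

Let $\overline v\ge\underline v$ be the upper and lower half-relaxed limits of $v_k$. We claim that $\overline v$ is a subsolution for $G_\infty$ on $T$. Let a test function $\varphi$ touch $\overline v$ from above at $x_0\in T$, and let $\widehat\ell$ be piecewise linear with $\widehat\ell(0)=0$ and $\D\widehat\ell=\D\varphi(x_0)$. Given $\eta$, take $\delta_1$ from Lemma~\ref{lem:contact}. Fix a small $r$ such that
\[
\overline v(x_0+x)\le\overline v(x_0)+\widehat\ell(x)+\delta_1r/2\qquad\text{for }|x|\le2r.
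\]
Set $z_k=(x_0',\psi_k(x_0'))\in\Gamma_k$ and
\[
U_k(x)=r^{-1}\big(u_k(z_k+rx)-\ell_k(z_k)-\overline v(x_0)\big),\qquad \widehat\ell_k=\ell_k-\ell_k(0)+\widehat\ell.
\]
By (i), $(1+|s_k|)\psi_k(x_0')\to0$. Hence, uniformly in $\overline B_1$,
\[
U_k(x)-\widehat\ell_k(x)=r^{-1}\big(v_k(z_k+rx)-\overline v(x_0)\big)-\widehat\ell(x)+o(1).
\]
By the definition of $\overline v$, Lemma~\ref{lem:contact} applies to $U_k$ and $\widehat\ell_k$ for infinitely many $k$. We obtain $x_k\in\Gamma_k$ and $\xi_k$ with $|\xi_k-\D\widehat\ell|\le\eta$ and $G_k(\D\ell_k+\xi_k,x_k)\ge0$. Using (iii) and letting $k\to\infty$ and $\eta\to0$, we get $G_\infty(\D\widehat\ell)\ge0$, as claimed.

\medskip

Likewise, $\underline v$ is a supersolution. Lemma~\ref{lem:lip} with $h=0$, applied in small balls, gives $\overline v=\underline v$. So $v_k$ converges locally uniformly in $B_1$ to a solution $v$ of~\eqref{eq:flat}. Its Taylor function $\overline\ell$ at $0$ satisfies $G_\infty(\D\overline\ell)=0$. By~\eqref{eq:obl}, there are $t_k\to0$ such that $\ell'=\ell_k+\overline\ell+t_k|x_n|$ satisfies $G_k(\D\ell',0)=0$. For large $k$ this $\ell'$ fulfills the conclusion, a contradiction.

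Without an interface, only the first part of the argument is needed. The same $\rho$ works, because a solution of $F(D^2v)=0$ in $B_1$ solves~\eqref{eq:flat} with $G(\xi)=\xi_n^+-\xi_n^-$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Dividing $u$ by $K\ge1$ preserves the hypotheses on the operators, so let $K=1$. We replace $G$ by $G-g$, which increases $L_0$ by at most one. Then $g=0$ and $|G(0,\cdot)|\le1$.

\medskip

Fix $x_0\in\Gamma\cap B_{3/4}$, and choose coordinates with $x_0=0$, $\nu(0)=e_n$, and $G(\cdot,0)-G(0,0)\in\G$. For a small $\overline r\le r_F$, let
\[
R_j=\rho^j\,\overline r,\qquad \vep_j=2\rho^{j\alpha}/\overline r.
\]
We construct piecewise linear $\ell_j$ with
\begin{equation}\label{eq:ind}
G(\D\ell_j,0)=0,\qquad|u-\ell_j|\le\vep_jR_j\quad\text{in }B_{R_j}.
\end{equation}
By~\eqref{eq:obl}, we can take $\ell_0=t|x_n|$ with $|t|\le1$.

Suppose that $\ell_0,\dots,\ell_j$ are given. By~\eqref{eq:ind}, $|\D\ell_{i+1}-\D\ell_i|\le C\vep_i$ for $i<j$. Hence $1+|\D\ell_j|\le C\vep_0$, with $C$ independent of $j$ and $\overline r$. The function $u(R_jx)/(\vep_jR_j)$ solves the problem with data
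\[
t_j^{-1}F^\pm(t_jM,R_jx),\qquad t_j^{-1}f(R_jx),\qquad\vep_j^{-1}G(\vep_j\xi,R_jx),\qquad\text{where }t_j=\vep_j/R_j\ge1.
\]
Hypothesis (ii) of Lemma~\ref{lem:step} follows from~\eqref{eq:osc}. The new interface is $CR_j^\alpha$-flat, and the rescaled $\ell_j$ has slopes at most $C\vep_0/\vep_j$. By $(H_\alpha)$, hypotheses (i) and (iii) therefore hold with
\[
CR_j^\alpha\,\vep_0/\vep_j=C\,\overline r^{\,\alpha}
\]
in place of $\delta$. We fix $\overline r$ so that this is at most $\delta$. The lemma then gives $\ell_{j+1}$.

The $\ell_j$ converge to a piecewise linear $\ell$ with bounded coefficients and $|u-\ell|\le C|x|^{1+\alpha}$. Since $|x_n|\le C|x|^{1+\alpha}$ on $\Gamma$, the affine pieces $\ell^\pm_{x_0}$ of $\ell$ satisfy
\begin{equation}\label{eq:point}
|u-\ell_{x_0}^\pm|\le C|x-x_0|^{1+\alpha}\quad\text{in }\Omega^\pm.
\end{equation}

Next let $z\in\Omega^\pm\cap B_{1/2}$ and $r=\min\{\dist(z,\Gamma),\overline r\}$. There is an affine $\ell$ with bounded coefficients and $|u-\ell|\le Cr^{1+\alpha}$ in $B_r(z)$: take $\ell=0$ if $r=\overline r$, and otherwise use~\eqref{eq:point} at the nearest point of $\Gamma$. Iterating Lemma~\ref{lem:step} without interface from this ball gives an affine $\ell_z$ with $|u-\ell_z|\le C|x-z|^{1+\alpha}$ in $B_r(z)$. Then $|\ell_z-\ell|\le Cr^{1+\alpha}$ in $B_r(z)$, so the bound for $u-\ell_z$ extends to all of $\Omega^\pm$.

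Thus~\eqref{eq:point} holds at every point of $\overline{\Omega^\pm}\cap B_{1/2}$. Given two such points $z$ and $z'$, we compare their expansions on a nearby ball in $\Omega^\pm$ of radius comparable to $|z-z'|$. This gives the $C^{1,\alpha}$ estimate. The last assertion follows from Corollary~\ref{cor:star}.
\end{proof}

\begin{rem}\label{rem:kappa}
The proof of Lemma~\ref{lem:step} also allows ellipticity constant $\kappa+\delta$, since the limit operators still have constant $\kappa$. Theorem~\ref{thm:main} then shows that the nonincreasing function $\kappa\mapsto\ab$ is right-continuous.
\end{rem}

\section{Optimal exponent I: the Laplacian}\label{sec:lap}

We begin with the examples. For every $\theta\in[0,1]$, both classes contain
\[
G_\star(\xi)=\xi_n^+-\theta\xi_n^-+m(|\xi'^+|+\theta|\xi'^-|).
\]
For $0<a<1$, let $u_a=-\operatorname{Re}\,(\kappa^{-1/2}|x_n|+ix_1)^{1+a}$. This function solves $\Delta u+(\kappa-1)u_{x_nx_n}=0$ off $T$, and it is piecewise $C^{1,a}$ and no better. On $T$,
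\begin{equation}\label{eq:example}
G_\star(\D u_a)=k(a)|x_1|^a,\qquad k(a)=(1+\theta)(1+a)\Big(m\sin\frac{\pi a}2-\frac1{\sqrt\kappa}\cos\frac{\pi a}2\Big).
\end{equation}

The matching estimate for $\kappa=1$ is the next lemma. The coefficient of $N$ in its conclusion is exactly one, which is what allows us to reach the endpoint.

\begin{lem}[Two-point estimate]\label{lem:two}
Let $m,M>0$, $N\ge0$, and $0<\rho\le1$. Let $v\in C^1(\overline Q{}_1^+)$ be harmonic in $Q_1^+$, with $|v|\le M$ and
\[
|v_{x_n}|\le m|\nabla'v|+M\quad\text{on }B_1'\times\{0\}.
\]
Suppose that $|v(x,0)-v(z,0)|\le N|x-z|^{\as}$ for $x,z\in B_1'$ with $|x-z|\ge\rho$. Then
\[
[v(\cdot,0)]_{C^{\as}(B_{1/2}')}\le N+C(n,m)M\rho^{1-\as}.
\]
\end{lem}

\begin{proof}
Write $a=\as$. For $t,y\ge0$, let $\zeta=2y+it$ and $V(t,y)=\operatorname{Im}\zeta^a/\sin\frac{\pi a}2$. Then
\[
V\ge0,\qquad V(t,0)=t^a,\qquad V_y\le0\le V_t,\qquad 4V_{tt}+V_{yy}=0.
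\]
Since $\arg(1+im)=(1-a)\pi/2$, we also have
\[
V_y+2mV_t=\frac{2a\sqrt{1+m^2}}{\sin(\pi a/2)}\,|\zeta|^{a-1}\sin\Big((1-a)\Big(\frac\pi2-\arg\zeta\Big)\Big).
\]
This vanishes for $y=0$ and is positive for $y>0$. Let $W(t,y)=\rho^{1-a}\big(V(t,y)-V(t,y+A\rho)\big)$, so that $0\le W\le\rho^{1-a}V$. For a large $A=A(m)$,
\[
W_t\ge0\quad\text{and}\quad W_y+2mW_t\le-c(m)<0\qquad\text{for }y=0,\ 0<t\le\rho.
\]

Fix $x_0\in B'_{1/2}$. Let $\Phi=NV+C_1MW$, with $C_1$ to be chosen. For $x,z\in\overline{B_1'}$ and $0\le y\le1$, set
\[
Z=v(x,y)-v(z,y)-\Phi(|x-z|,y)-8M\big(|x-x_0|^2+|z-x_0|^2\big)-16nM(2y-y^2).
\]
We have $Z\le0$ if $x=z$, $|x|=1$, $|z|=1$, or $y=1$. The same holds if $y=0$ and $|x-z|\ge\rho$. Suppose that $Z$ has a positive maximum at $(x,z,y)$. Choose an orthonormal basis of $\R^{n-1}$ with $e_1=(x-z)/|x-z|$.

If $y>0$, add the second derivatives of $Z$ along $(e_1,-e_1,0)$, along $(e_j,e_j,0)$ for $2\le j<n$, and along $(0,0,1)$. The terms with $v$ and with $\Phi$ vanish. The sum is $32nM-32(n-1)M>0$, which is impossible.

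So $y=0$ and $0<|x-z|<\rho$. The first order conditions give
\[
|\nabla'v(x,0)|,\ |\nabla'v(z,0)|\le\Phi_t+24M,\qquad v_{x_n}(x,0)-v_{x_n}(z,0)\le\Phi_y+32nM.
\]
By the boundary inequality, $\Phi_y+2m\Phi_t\ge-(32n+48m+2)M$. On the other hand, $\Phi_y+2m\Phi_t\le-cC_1M$. This is a contradiction for large $C_1$.

Hence $Z\le0$. Taking $y=0$, $z=x_0$, and $t=|x-x_0|\le\rho$ gives
\[
v(x,0)-v(x_0,0)\le\big(N+(C_1+8)M\rho^{1-a}\big)t^a.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
The lower bound is Proposition~\ref{prop:lower}. The upper bound is trivial for $m=0$, and otherwise follows from~\eqref{eq:example} with $k(a)=0$.

Let $\kappa=1$ and $m>0$, and let $u$ solve~\eqref{eq:flat} with $|u|\le1$. By Proposition~\ref{prop:lower}, a tangential difference quotient $v$ of $u$ is piecewise $C^1$, and it is locally bounded independently of the step. By~\eqref{eq:obl}, on $T$ we have $\min\partial_\pm v\le m|\nabla'v|$ and $\max\partial_\pm v\ge-m|\nabla'v|$. Therefore
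\[
|\partial_+v|\le m|\nabla'v|+|\partial_+v-\partial_-v|.
\]
The last term is locally bounded, because $v(x',y)-v(x',-y)$ is bounded, harmonic for $y>0$, and zero on $T$. Lemma~\ref{lem:two}, rescaled and with $\rho=1$ and $N=2M$, bounds $v|_T$ locally in $C^{\as}$. So $u|_T\in C^{1,\as}$, and the Schauder estimate for the Dirichlet problem gives $\ab\ge\as$.

If $m=0$, the same argument works with any positive number in place of $m$. The limit as $\kappa\downarrow1$ follows from Remark~\ref{rem:kappa}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:end}]
For $\beta<\as$, the estimate follows from Theorems~\ref{thm:main} and~\ref{thm:size}. Let $\beta>\as$ and $K=1$. Fix $\alpha<\as$ so close to $\as$ that
\[
\sigma:=\alpha^3(\beta-\as)(1-\as)-(\as-\alpha)>0.
\]
By Theorem~\ref{thm:main} and a covering argument, $u$ is bounded in the piecewise $C^{1,\alpha}$ norm in $B_{7/8}$. The Newtonian potential of $f\chi_{B_1}$ is $C^{1,\beta}$, by the Morrey bound in $(H_\beta)$. We subtract it from $u$. Then $u$ is harmonic in $\Omega^\pm$, and for each $x_0\in\Gamma\cap B_{3/4}$ there is an operator $G_0$, differing from $G(\cdot,x_0)$ by a translation and a constant, with
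\begin{equation}\label{eq:frozen}
|G_0(\D u(x))|\le C|x-x_0|^\beta\qquad\text{on }\Gamma\cap B_{7/8}.
\end{equation}
Let $p=\nabla u^\pm-(\nabla u^\pm\cdot\nu)\nu$ be the tangential gradient on $\Gamma$. For $s\le3/4$, define
\[
N(r,s)=\sup\Big\{\frac{|p(x)-p(z)|}{|x-z|^{\as}}:\ x,z\in\Gamma\cap B_s,\ |x-z|\ge r\Big\},
\]
with $\sup\emptyset=0$. For small $R>0$, set
\[
\delta=R^{\beta-\as},\qquad y_0=\delta^\alpha,\qquad h=y_0^\alpha,\qquad\rho=h^\alpha,\qquad r=\rho R.
\]
We will prove that
\begin{equation}\label{eq:rec}
N(r/2,s-2R)\le(1+C\delta)N(r,s)+CR^\sigma.
\end{equation}

\medskip
\noindent\textbf{Step 1: passage to a flat boundary.}
Fix $x_0\in\Gamma\cap B_{s-2R}$, and choose coordinates with $x_0=0$ and $\nu(0)=e_n$. Near $0$, parametrize $\Gamma$ by $X(x')=R(x',\widetilde\psi(x'))$, where $|\widetilde\psi|+|\nabla\widetilde\psi|\le CR^\beta\le\delta/2$ in $B_4'$. Let
\[
U^\pm(x)=\frac{u^\pm(Rx)-u(0)-\nabla u^\pm(0)\cdot Rx}{R^{1+\alpha}},\qquad P(x')=\frac{p(X(x'))-p(0)}{R^\alpha},
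\]
and $\widetilde G(\xi)=R^{-\alpha}G_0(\D u(0)+R^\alpha\xi)$. The gradients $\nabla U^\pm$ are bounded in $C^\alpha$ in the region considered, and $R^{\beta-\alpha}\le\delta$. Hence $|P\cdot e_n|\le C\delta$. Using~\eqref{eq:frozen}, for $|x'|<4$ and $\delta\le y\le2$ we also get
\begin{equation}\label{eq:shift}
|\nabla'U^\pm(x',\pm y)-P(x')|+\big|\widetilde G\big(\nabla U^+(x',y),\nabla U^-(x',-y)\big)\big|\le Cy^\alpha.
\end{equation}

The function $w(x',y)=U^+(x',y)-U^-(x',-y)$ is harmonic in $B_4'\times(\delta,2)$. By~\eqref{eq:shift}, $|\nabla'w|$ is bounded, and it is at most $C\delta^\alpha$ on $\{y=\delta\}$. The maximum principle gives $|\nabla'w|\le C(\delta^\alpha+y)$ for $|x'|<3$. By interior estimates,
\begin{equation}\label{eq:odd}
|\nabla\nabla'w|\le C\quad\text{on }B_2'\times\{y_0\}.
\end{equation}
For a unit vector $e\in\R^{n-1}$, define the bounded harmonic function
\[
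v(x',y)=h^{-1}\big(U^+(x'+he,y_0+y)-U^+(x',y_0+y)\big)\quad\text{in }\overline Q{}_1^+.
\]
Given $\eta=(\eta^+,\eta^-)$, apply~\eqref{eq:obl} to the pair $(\eta^+,(\eta'^+,-\eta_n^+))$ and to its negative. Since $\widetilde G$ is Lipschitz, we obtain
\[
|\eta_n^+|\le m|\eta'^+|+|\widetilde G(\xi+\eta)-\widetilde G(\xi)|+C\big(|\eta'^+-\eta'^-|+|\eta_n^++\eta_n^-|\big).
\]
Let $\xi$ and $\xi+\eta$ be the values of $(\nabla U^+(\cdot,y_0),\nabla U^-(\cdot,-y_0))$ at $x'$ and $x'+he$. The last two terms are at most $Ch$, by~\eqref{eq:shift} and~\eqref{eq:odd}. Using~\eqref{eq:shift} once more, on $B_1'\times\{0\}$ we have
\begin{equation}\label{eq:v}
|v_{x_n}|\le m|\nabla'v|+C,\qquad|v-e\cdot P|\le C(h^\alpha+y_0^\alpha)\le C\rho.
\end{equation}

\medskip
\noindent\textbf{Step 2: proof of~\eqref{eq:rec}.}
For $x',z'\in B_1'$, the points $X(x')$ and $X(z')$ lie in the original ball $B_s$, and
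\[
R|x'-z'|\le|X(x')-X(z')|\le(1+\delta)R|x'-z'|.
\]
So $|P(x')-P(z')|\le N_1|x'-z'|^{\as}$ if $|x'-z'|\ge\rho$, where $N_1=(1+\delta)R^{\as-\alpha}N(r,s)$. By~\eqref{eq:v}, Lemma~\ref{lem:two} applies to $v$ with $N=N_1+C\rho^{1-\as}$ and $M=C$. Since $e$ is arbitrary, $P(0)=0$, and $|P\cdot e_n|\le C\rho$, we get
\[
|P(x')|\le(N_1+C\rho^{1-\as})|x'|^{\as}\qquad\text{for }\rho/4\le|x'|\le\rho.
\]
This range covers all $x\in\Gamma$ with $r/2\le|x-x_0|\le r$. Scaling back gives~\eqref{eq:rec}, because $R^{\alpha-\as}\rho^{1-\as}=R^\sigma$.

\medskip
\noindent\textbf{Step 3: summation.}
Iterate~\eqref{eq:rec} along $r=2^{-j}\,\overline r$, starting from $s=3/4$. The corresponding values of $R$, $\delta$, and $R^\sigma$ decay geometrically. For a small fixed $\overline r$, we obtain $[p]_{C^{\as}(\Gamma\cap B_{5/8})}\le C$. Thus the trace of $u$ is $C^{1,\as}$. The Schauder estimate for harmonic functions in $C^{1,\as}$ domains with $C^{1,\as}$ boundary values~\cite[Section~8.11]{GT} completes the proof of the estimate.

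\medskip
\noindent\textbf{Step 4: optimality.}
By~\eqref{eq:example}, the function $u_a$ with $a=\min\{\beta,\as\}$ has $g\in C^\beta$. So the exponent cannot be increased.

For $\beta=\as$, let $u=-\partial_au_a|_{a=\as}$. It is piecewise harmonic and piecewise $C^1$. On $T$ near the origin, $u_{x_1}$ has the sign of $x_1$, as does $\partial_1u_a$. Differentiating~\eqref{eq:example} and using $k(\as)=0$, we find $G_\star(\D u)=-k'(\as)|x_1|^{\as}$ there. This datum is $C^{\as}$, while $u(0,x_n)=|x_n|^{1+\as}\log|x_n|$. A dilation gives an example in $B_1$.
\end{proof}

\section{Optimal exponent II: the plane}\label{sec:plane}

We use coordinates $(x,y)$ and polar coordinates $(r,\vartheta)$. For $0\le a\le1$ and $y\ge0$, consider
\[
U_a=-y\,\frac{r^a-1}a+r^{1+a}\chi_a(\vartheta),
\]
where $(r^a-1)/a$ means $\log r$ if $a=0$. Its Hessian is homogeneous of degree $a-1$. By ellipticity, the equation $\M^-(D^2U_a)=0$ expresses $\chi_a''$ as a Lipschitz function of $(\chi_a,\chi_a')$, continuous in $(\vartheta,a)$. We solve it on $[0,\pi]$ with $\chi_a(\frac\pi2)=\chi_a'(\frac\pi2)=0$. Then $U_a$ is even in $x$, and $\chi_a\in C^2[0,\pi]$ depends continuously on $a$.

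\medskip

For $a=0$, let $E=\chi_0''+\chi_0$. In the polar frame,
\[
rD^2U_0=\begin{pmatrix}-\sin\vartheta&-\cos\vartheta\\-\cos\vartheta&E-\sin\vartheta\end{pmatrix}.
\]
The equation says that the trace equals $b$ times the gap between the eigenvalues, that is, $E-2\sin\vartheta=b\sqrt{E^2+4\cos^2\vartheta}$. Hence
\[
E=\frac{2\big(\sin\vartheta+b\sqrt{1-b^2\cos^2\vartheta}\big)}{1-b^2},\qquad\chi_0(0)=\chi_0(\pi)=\frac12\int_0^\pi E\sin\vartheta\,d\vartheta=J.
\]
In particular, $U_0(x,0)=J|x|$ and $U_0(0,y)=-y\log y$.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:plane}]
The function $u=aU_a-y$ is homogeneous of degree $1+a$, and $u(0,y)=-y^{1+a}$. Extend it evenly across $T$. It satisfies $G_\star(\D u)=0$ exactly when
\[
\Theta(a):=(u_y+m|u_x|)(1,0^+)=-1+a\chi_a'(0)+ma(1+a)|\chi_a(0)|
\]
vanishes. We have $\Theta(0)=-1$. If $A>1/J$, then $\Theta(A/m)\to AJ-1>0$ as $m\to\infty$. So for large $m$ there is a zero in $(0,A/m)$, and $\ab\le A/m$.
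\end{proof}

\begin{rem}[Convex problems]\label{rem:convex}
Repeat the construction with $\M^+$. For $a=1$ it gives $u=x^2/\kappa-y^2$, so $\Theta(1)=2m/\kappa$. Thus $\Theta$ has a zero $a\in(0,1)$ for every $m>0$. For this solution $\partial_\pm u\le0$, and therefore
\[
\M^+(D^2u)=0\ \text{ off }T,\qquad\T^+(\nabla u^+,\theta\nabla u^-)=\lambda G_\star(\D u)=0\ \text{ on }T.
\]
It is not piecewise $C^{1,1}$. Adding dummy variables gives an example in every dimension, for all $\kappa\ge1$ and $\theta\in[0,1]$.
\end{rem}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:plane}]
Constants $C$ depend only on $\kappa$. We find $C_0=C_0(\kappa)$ with the following property: for each $R\ge8$ and all $m\ge m_0(R,\kappa)$, every solution of the model problem near $\overline Q_{2R}$ satisfies
\begin{equation}\label{eq:plane}
\osc_{Q_1}u_x\le\Big(1-\frac{\log R-C_0}{Jm}\Big)\osc_{Q_{2R}}u_x.
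\end{equation}
Iterating as in Proposition~\ref{prop:lower} then gives $\liminf m\ab\ge(\log R-C_0)/(J\log2R)$, and we let $R\to\infty$.

\medskip
\noindent\textbf{Step 1: a limit.}
Suppose that~\eqref{eq:plane} fails for solutions $u_k$ with $m_k\to\infty$ and $\theta_k\to\theta$. Normalize so that $u_k(0)=0$, and so that $v_k=\partial_xu_k$ has supremum $1$ and infimum $-1$ in $Q_{2R}$. Then
\begin{equation}\label{eq:fail}
m_k\inf_{Q_1}(1-v_k)+m_k\inf_{Q_1}(1+v_k)<2(\log R-C_0)/J.
\end{equation}
Subtract a multiple of $y$ in each phase, as in Lemma~\ref{lem:size}. Along a subsequence, $u_k\to u$ locally uniformly in $Q_{2R}$, and $v_k\to v=u_x$ locally uniformly off $T$. The limit solves a constant-coefficient equation in each phase, and $|u|\le CR$. Its trace $u_0=u(\cdot,0)$ is $1$-Lipschitz.

\medskip
\noindent\textbf{Step 2: a barrier.}
Let $z_k=1-v_k$ and $z=1-v$; the same argument applies to $1+v_k$. Assume that $z>0$ off $T$. Let $h^\pm$ be positive continuous functions on $[-R,R]$, and suppose that $z(x,\pm y)\ge h^\pm(x)y$ on $[-R,R]\times(0,y_1)$ for some $y_1>0$. With $h=(h^++\theta h^-)/(1+\theta)$, we claim that
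\begin{equation}\label{eq:gain}
\liminf_{k\to\infty}m_k\inf_{Q_1}z_k\ge\min\Big\{\int_{-R}^{-1}h,\ \int_1^Rh\Big\}.
\end{equation}

By Hopf's lemma there is $c_1>0$ with $z_k\ge c_1|y|$ in $[-R,R]\times[-1,1]$ for large $k$. Replace $h^\pm$ by strictly smaller positive smooth functions, close to them in $L^1$ and less than $c_1/2$ at $x=\pm R$. Let $Z=h^\pm(x)|y|+Ny^2$ for $\pm y\ge0$, and let $\Sigma=[-R,R]\times[-\tau,\tau]$. Taking $N$ large and then $\tau$ small, we have
\[
\M^-(D^2Z)\ge1\ \text{ in }\Sigma\setminus T,\qquad Z<z\ \text{ for }|y|=\tau,\qquad Z\le c_1|y|\ \text{ on }\Sigma\cap\{|x|=R\}.
\]
Choose $H\in C^2[-R,R]$ with $H(\pm R)=0$ and $|H'|<h$, such that $\min_{[-1,1]}H$ is as close as we wish to the right-hand side of~\eqref{eq:gain}. For large $k$, the function $\varphi=Z+H(x)/m_k$ satisfies $\varphi\le z_k$ on $\partial\Sigma$, $\M^-(D^2\varphi)>0$ off $T$, and
\[
\partial_\pm\varphi>0,\qquad\partial_+\varphi+\theta_k\partial_-\varphi>(1+\theta_k)m_k|\varphi_x|\quad\text{on }T.
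\]
Now $z_k$ is a uniform limit of piecewise $C^1$ functions $1-(u_k(\cdot+te_1)-u_k)/t$. By (A) and~\eqref{eq:oblE}, no vertical translate of $\varphi$ touches one of these from below inside $\Sigma$. Hence $z_k\ge\varphi\ge H/m_k$ in $\Sigma$. In $Q_1\setminus\Sigma$ the functions $z_k$ stay away from zero, so~\eqref{eq:gain} follows.

\medskip
\noindent\textbf{Step 3: the shape of the trace.}
Suppose that $z=1-v$ is positive off $T$. By the Harnack inequality and Hopf's lemma, for small $t>0$ we may use in~\eqref{eq:gain} the functions
\[
h_t^\pm(x)=c(\kappa)\,z(x,\pm t)/t.
\]
For an interval $I$ we have $\int_Iz(x,\pm t)\,dx\to\int_I(1-u_0')$ as $t\to0$. Therefore~\eqref{eq:fail} forces $u_0'=1$ on one of the intervals $(-R,-1)$ and $(1,R)$. If instead $z$ vanishes at a point off $T$, then it vanishes in a whole phase, and $u_0'=1$ on both intervals.

In the same way, $u_0'=-1$ on one of the two intervals. It follows that both $1-v$ and $1+v$ are positive off $T$. Replacing $u_k$ by $-u_k$ if necessary, we have
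\[
u_0'(x)=\operatorname{sign}x\quad\text{for }1<|x|<R,\qquad\text{and hence}\qquad u_0\ge|x|-2\quad\text{on }[-R,R].
\]

\medskip
\noindent\textbf{Step 4: comparison with $U_0$.}
Let $U=RJ^{-1}U_0(\cdot/R)$. In $Q_R^+$ we have $\M^-(D^2(u-U))\le0$ and $u-U\ge-CR$, while $u-U\ge-2$ on $T$. Comparison with $-2-C\big(x^2+2\kappa y(2R-y)\big)/R$ gives
\[
u(0,4)\ge U(0,4)-C\ge4J^{-1}\log R-C.
\]
The trace $u_0$ is affine on $(1,R)$. Lemma~\ref{lem:size} in $Q_4$ and (B) give $\partial_+u(2,0)\ge u(0,4)/4-C$. At scale $R$, (B) gives $|\partial_+u(R/2,0)|\le C$. The same bounds hold in the lower phase, so
\[
\partial_\pm u(2,0)-\partial_\pm u(R/2,0)\ge J^{-1}\log R-C.
\]

By (B), $z=1-v$ vanishes continuously on $(1,R)\times\{0\}$. Applying (B) to $z\in S$, we see that $z(x,\pm y)/y$ converges locally uniformly on $(1,R)$, as $y\downarrow0$, to a continuous function $h_0^\pm$. It is positive by Hopf's lemma. Integrating $z=1-u_x$ in $x$ gives
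\[
\int_2^{R/2}h_0^\pm=\partial_\pm u(2,0)-\partial_\pm u(R/2,0)\ge J^{-1}\log R-C.
\]
Use~\eqref{eq:gain} with $h^\pm=\max\{h_t^\pm,\zeta h_0^\pm\}$, where $0\le\zeta<1$ is continuous, compactly supported in $(1,R)$, and close to $1$ on $[2,R/2]$. As $t\to0$, the integral over $(-R,-1)$ tends to infinity. We conclude that
\[
\liminf_{k\to\infty}m_k\inf_{Q_1}(1-v_k)\ge J^{-1}\log R-C.
\]
The same bound holds for $1+v_k$, with the two intervals interchanged. This contradicts~\eqref{eq:fail} if $C_0>JC$.
\end{proof}

\end{document}
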